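\documentclass{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\KL}{KL}

\title{Non-Pauli Errors and the Necessity of Feedforward\\ in Single-Shot Magic State Preparation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Single-shot magic state preparation in the three-dimensional surface code requires a decoder to correct $X$ errors before the transversal $CCZ$ gate turns them into Clifford errors. Scruby, Vasmer and Browne found numerically that errors arising during the wait for this correction account for most of the gate's effect on the threshold. We prove that no choice of stabiliser code, gates or decoder removes the need for feedforward. Consider a circuit that starts from a product state, has light cones of size at most $w$, suffers depolarising noise of rate $p$, and uses its measurement outcomes only to choose a final Pauli correction. If it prepares a fixed non-stabiliser state, its logical error is $\Omega(p^w)$, however many qubits it uses. With post-selection, the error of a constant-depth circuit is at least a constant times a fixed power of the acceptance probability. The forms of both bounds are optimal. For the surface code procedure we further show that every correction rule of bounded range gives a threshold of zero, even with perfect measurements and an optimal final decoder. We also correct the published criterion for an $X$ error to cause a logical error at the gate.
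\end{abstract}

\section{Introduction}

A Pauli correction that is followed only by Clifford gates never has to be carried out. It can be stored in a classical Pauli frame~\cite{knill}, so the hardware does not have to wait for the decoder. In this way any fixed logical stabiliser state can be prepared fault-tolerantly in constant depth without \emph{feedforward}, that is, without any physical operation that depends on a measurement outcome~\cite{bgkt}. A transversal non-Clifford gate interferes with this approach because it turns a stored $X$ correction into a non-Pauli operator~\cite{yoshida,bombin}.

Scruby, Vasmer and Browne~\cite{svb} analysed these operators for the $CCZ$ gate in the three-dimensional (3D) surface code and simulated a single-shot magic state preparation. They found that the gate's effect on the threshold is governed by the $X$ errors occurring between the last stabiliser measurement and the gate. They also explained that simply commuting the correction through the gate does not close this window, since the resulting Clifford error is projected at random. That argument leaves room for a better decoder, as Bomb\'in had shown that a known $X$ error can often be treated like an erasure~\cite{bombin}. It also leaves room for a better code or a different circuit.

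Later work has produced efficient exact simulations of Clifford errors~\cite{surti,takada,xiao,cercelescu} and further constant-depth preparation schemes that use such a correction~\cite{paletta,menon}. Known limits on magic state preparation are expressed in terms of the number of input states~\cite{fangliu,alexander}, the number of $T$ gates~\cite{balada} or the strength of the non-Clifford operations~\cite{shen}. To our knowledge, no earlier result excludes a threshold for constant-depth protocols that use only a Pauli frame.

We exclude it here. After reviewing the setting in Section~\ref{sec:background}, we show in Section~\ref{sec:clifford} how a known $X$ error can destroy logical information, correcting a criterion given in~\cite{svb}. Section~\ref{sec:limits} contains the main results. For a protocol without feedforward whose target is a non-stabiliser state, the logical error $\epsilon$ satisfies
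\[
\epsilon\ge c\,p^{w}\quad\text{without post-selection},\qquad
\epsilon\ge c'\delta^{\gamma}\quad\text{with acceptance probability }\delta .
\]
Here $p$ is the noise rate and $w$ is the light cone size, and the positive constants are independent of the code, the decoder and the number of qubits. Together with~\cite{bgkt}, this shows that the states which can be prepared deterministically and fault-tolerantly in constant depth without feedforward are exactly the stabiliser states. In Section~\ref{sec:effects} we apply the bounds to the 3D surface code and to distillation, and show that their forms cannot be improved. We discuss their scope in Section~\ref{sec:discussion}.

\section{Background}
\label{sec:background}

This section recalls the transversal $CCZ$ gate (Section~\ref{sec:codes}), the preparation procedure (Section~\ref{sec:procedure}) and the measure of magic that we use (Section~\ref{sec:entropy}).

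\subsection{Surface Codes}
\label{sec:codes}

The construction of~\cite{vasmer} places one qubit from each of three surface codes at every vertex of an $L\times L\times L$ rectified lattice. We identify sets of vertices with binary vectors. Let $\mathcal C$ be the space of triples $c=(c_1,c_2,c_3)$ for which $X_c$ commutes with all $Z$ stabilisers, and let $\mathcal S\subset\mathcal C$ be the subspace of $X$ stabilisers. The logical basis states are
\[
\ket{\bar c}=|\mathcal S|^{-1/2}\sum_{s\in\mathcal S}\ket{c+s},
\]
where $\bar c=(\bar c_1,\bar c_2,\bar c_3)$ is the logical value of $c$.

A $CCZ$ gate at every vertex multiplies $\ket a$ by $(-1)^{F(a)}$, where $F(a)=|a_1\cap a_2\cap a_3|\bmod 2$. This is the logical gate $\overline{CCZ}$ because
\begin{equation}
F(c)=\bar c_1\bar c_2\bar c_3\qquad(c\in\mathcal C).
\label{eq:transversal}
\end{equation}
The stabiliser generators are geometrically local. Each logical $X$ is a membrane, with representatives on two opposite boundaries, and each logical $Z$ is a string.

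\subsection{Single-Shot Magic State Preparation}
\label{sec:procedure}

The procedure studied in~\cite{svb} has four steps.
\begin{itemize}
\item Initialise every qubit in $\ket+$ and measure the $Z$ stabilisers, which gives a random syndrome.
\item Compute an $X$ correction from this syndrome and apply it.
\item Apply $\overline{CCZ}$.
\item Reduce each code to two dimensions by measuring qubits in the $X$ basis, and decode.
\end{itemize}
The second step is the feedforward. If it could be replaced by an update of the Pauli frame, no errors would accumulate before the gate while the decoder runs.

For stabiliser states this replacement is possible. Bravyi, Gosset, K\"onig and Tomamichel~\cite{bgkt} give constant-depth circuits without feedforward that prepare surface code basis states and apply any fixed logical Clifford circuit to them. For local stochastic noise below a constant rate, the output is correct up to a Pauli operator computed from the outcomes and a correctable error, with probability tending to one as the code grows.

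\subsection{Stabiliser Entropy}
\label{sec:entropy}

Let $\sigma$ run over the $4^k$ Hermitian Pauli strings on $k$ qubits, and put $d=2^k$. Every state obeys $\sum_\sigma(\Tr\rho\sigma)^2=d\Tr\rho^2$. The linear stabiliser entropy of a pure state is~\cite{leone}
\begin{equation}
M(\psi)=1-\frac1d\sum_\sigma\bra\psi\sigma\ket\psi^4 .
\end{equation}
It is nonnegative and invariant under Clifford gates. It vanishes exactly when every Pauli expectation is $0$ or $\pm1$, which is the case exactly for stabiliser states.

For $CCZ\ket{{+}{+}{+}}$, the non-identity Pauli strings with nonzero expectation comprise four for each of the seven nonzero $X$ parts. Each has expectation $\pm\frac12$, so
\[
M=1-\tfrac18\bigl(1+\tfrac{28}{16}\bigr)=\tfrac{21}{32}.
\]

We will need a continuity bound. Suppose that $\psi$ and $\phi$ have Pauli expectations $u_\sigma$ and $v_\sigma$, and that $t=1-|\langle\psi|\phi\rangle|^2$. Then $\sum(u_\sigma-v_\sigma)^2=2td$ and $\sum(u_\sigma+v_\sigma)^2\le4d$. Since $|u^4-v^4|\le2|u-v||u+v|$ on $[-1,1]$, the Cauchy--Schwarz inequality gives
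\begin{equation}
|M(\psi)-M(\phi)|\le4\sqrt{2t}.
\label{eq:continuity}
\end{equation}

\section{Clifford Errors from a Known $X$ Frame}
\label{sec:clifford}

\subsection{Arbitrary $X$ Errors}

We first ask what is lost when a known operator $X_\alpha$, with $\alpha=(\alpha_1,\alpha_2,\alpha_3)$ arbitrary, is left in place during the gate. The calculation is a standard quadratic Gauss sum. Closely related descriptions appear in~\cite{bombin} for the $T$ gate and in~\cite{xiao} for syndrome sampling. We include it to display the dependence on the logical state.

Working modulo 2, define
\[
Q(c)=F(c+\alpha)+F(c)+F(\alpha)=\sum_{\rm cyclic}\bigl(|\alpha_1\cap c_2\cap c_3|+|\alpha_1\cap\alpha_2\cap c_3|\bigr).
\]
The two kinds of term are the $CZ$ errors and the linking charge strings of~\cite{svb}. The form $B(c,c')=Q(c+c')+Q(c)+Q(c')$ is bilinear. Let
\[
\mathcal R=\{r\in\mathcal S: B(s,r)=0\text{ for all }s\in\mathcal S\}.
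\]

An $X$ syndrome is a linear functional $\chi$ on $\mathcal S$. Let $Z_\chi$ be a $Z$-type Pauli operator with this syndrome. Projecting $\overline{CCZ}X_\alpha\ket{\bar c}$ onto the outcome $\chi$ gives $\pm g_\chi(c)X_\alpha Z_\chi\ket{\bar c}$, where
\[
g_\chi(c)=\frac1{|\mathcal S|}\sum_{s\in\mathcal S}(-1)^{Q(c+s)+\chi(s)} .
\]
Square this sum and write the two summation variables as $s$ and $s+r$. The sum over $s$ forces $r\in\mathcal R$, and $Q$ is linear on $\mathcal R$. Hence
\begin{equation}
\begin{split}
g_\chi(c)^2&=\frac1{|\mathcal S|^2}\sum_{r,s\in\mathcal S}(-1)^{Q(r)+B(c,r)+B(s,r)+\chi(r)}\\
&=\frac{|\mathcal R|}{|\mathcal S|}\;\mathbf 1\bigl[\chi(r)=Q(r)+B(c,r)\text{ for all }r\in\mathcal R\bigr].
\end{split}
\label{eq:gauss}
\end{equation}
In summary, the syndrome measurement measures precisely the logical operators $\ket{\bar c}\mapsto(-1)^{B(c,r)}\ket{\bar c}$ with $r\in\mathcal R$. It can be reversed on the codespace if and only if all of these operators are trivial.

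\subsection{A Correctable Error That Measures a Logical Qubit}

Section~3.3 of~\cite{svb} concludes that an $X$ error in code 1 causes a logical error at the gate only if its support contains logical operators of both other codes. In fact a logical operator of one of them can be enough.

Let $x_1$ support a logical $X$ of code 1, and let $x_3$ and $x_3'$ be disjoint supports of the logical $X$ of code 3. Take
\[
\alpha=(x_1\cap x_3,\,0,\,0),\qquad r=(0,\,0,\,x_3+x_3')\in\mathcal S .
\]
With boundary representatives $\alpha_1$ is a string of weight $O(L)$, so it is a correctable $X$ error for large $L$. It contains no logical $Z$ of code 3, because it avoids $x_3'$. However, $Q(r)=0$ and \eqref{eq:transversal} gives
\[
B(c,r)=|x_1\cap c_2\cap x_3|=\bar c_2 .
\]
Thus $r\in\mathcal R$, and \eqref{eq:gauss} says that $\chi(r)=\bar c_2$. The syndrome of code 3 reveals the logical $Z$ of code 2, and knowing $\alpha$ does not help to undo this. (That Clifford errors can turn syndrome extraction into a logical measurement is also noted in~\cite{bozzetto}, for single-qubit Cliffords.)

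This example concerns one error in one code. To rule out every code we need a different argument, which does not use the results of this section.

\section{Limits on Protocols Without Feedforward}
\label{sec:limits}

\subsection{Protocols and Noise}
\label{sec:model}

A \emph{protocol without feedforward} for a $k$-qubit target state $\psi$ consists of the following steps.
\begin{itemize}
\item Prepare $\ket\Phi=U\ket{0^n}$, where $U$ is any unitary.
\item Apply noise, as specified below.
\item Measure $n-k$ fixed, independent, commuting Pauli operators without error. This gives a record $y$ and leaves $k$ logical qubits in a state $\rho_y$.
\item According to an arbitrary function of $y$, either reject or apply a logical Pauli correction $K_y$.
\end{itemize}
We write $\delta$ for the probability of acceptance and
\[
\epsilon=1-\E\bigl[\bra\psi K_y\rho_yK_y^\dagger\ket\psi\bigm|\text{accept}\bigr]
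\]
for the logical error.

The projectors $h_i=U\ket1\!\bra1_iU^\dagger$ commute, and their common kernel is spanned by $\ket\Phi$. Let $\Gamma_i$ be the support of $h_i$, which lies in the light cone of input $i$. We assume that $|\Gamma_i|\le w$ for all $i$, and we let $\Delta$ bound the number of sets $\Gamma_i$ containing any one qubit. A depth-$t$ circuit of arbitrary two-qubit gates, with any connectivity, has $w,\Delta\le2^t$.

We treat two kinds of noise, and associate a number $q$ with each.
\begin{itemize}
\item \emph{Depolarising noise.} Each qubit is independently replaced by the maximally mixed state with probability $p>0$. We set $q=p^w$.
\item \emph{Dephasing noise.} Here we require $U=DH^{\otimes n}$ with $D$ diagonal. Each qubit independently suffers a $Z$ error with probability $p_Z\in(0,\frac12]$. We set $q=(2p_Z)^w$.
\end{itemize}

The depolarising model covers circuits with intermediate measurements, provided that no gate depends on their outcomes. Each outcome is copied to a fresh qubit within $U$, and depolarising that qubit is the same as a readout error of probability $p/2$. The third step reads these qubits and performs the ideal syndrome measurement on the output code that is customarily used to define the logical error. Discarded qubits are measured and their outcomes ignored. We place no restriction on the weights of the measured operators or on the running time of the decoder.

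Both kinds of noise have the following property. We take Pauli groups modulo phases.

\begin{lemma}
\label{lem:group}
There is a random Pauli subgroup $G$ such that the noisy state is obtained by applying a uniformly random $E\in G$ to $\ket\Phi$, and $\Pr[h_i\in\spn G]\ge q$ for every $i$.
\end{lemma}

\begin{proof}
For depolarising noise, let $T$ be the set of replaced qubits and let $G$ consist of all Pauli operators on $T$. Then $h_i\in\spn G$ whenever $\Gamma_i\subseteq T$.

Dephasing noise completely dephases a set $T$ that contains each qubit independently with probability $2p_Z$. We can write $h_i=(1-X_iD_i)/2$, where $D_i$ is a diagonal unitary on $\Gamma_i$, and so $X_i\ket\Phi=D_i\ket\Phi$. If $\Gamma_i\subseteq T$, complete dephasing of $T$ absorbs $D_i$. The dephased state is then invariant under conjugation by $X_i$. We may therefore take $G$ to be generated by the $Z_j$ with $j\in T$ and the $X_i$ with $\Gamma_i\subseteq T$. Again $h_i\in\spn G$ whenever $\Gamma_i\subseteq T$.
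\end{proof}

It is convenient to describe a noisy run in terms of a noiseless one. A Clifford unitary splits the Hilbert space into a record register and the logical qubits, so that
\[
\ket\Phi=\sum_x\sqrt{\mu(x)}\,\ket x\ket{\phi_x}.
\]
Up to phases, a Pauli error $E$ shifts the record by some $\partial E$ and applies a logical Pauli $\bar E$. A noisy run can thus be generated by drawing $x$ and $E$ independently. Its record is $y=x+\partial E$, and $\rho_y$ is the average of $\bar E\ket{\phi_x}\!\bra{\phi_x}\bar E^\dagger$ conditioned on $y$. For a logical Pauli $\sigma$ we write $\sgn_\sigma(E)=\pm1$ according to whether $\bar E$ commutes or anticommutes with $\sigma$.

\subsection{Deterministic Protocols}

Our first result says that the conditional logical state cannot be both magic and nearly pure.

\begin{theorem}
\label{thm:deterministic}
For either kind of noise,
\begin{equation}
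\E_y\bigl[1-\Tr\rho_y^2\bigr]\ \ge\ q\;\E_x\bigl[M(\phi_x)\bigr].
\label{eq:main}
\end{equation}
Consequently a protocol that never rejects has
\begin{equation}
\epsilon\ \ge\ \min\Bigl\{\frac{q\,M(\psi)}4,\ \frac{M(\psi)^2}{128}\Bigr\}.
\label{eq:floor}
\end{equation}
This remains true if the $K_y$ may be arbitrary logical Clifford gates.
\end{theorem}

The idea is that if $\rho_y$ is nearly pure, the expectation of each logical Pauli can be inferred from the noisy record. Weighting the Pauli by this expectation gives an observable that is nearly unaffected by the noise. Such an observable must have small variance in $\Phi$, and this forces the expectation towards $0$ or $\pm1$. The variance step is in the spirit of the expansion and Poincar\'e inequalities for shallow circuits~\cite{eldar,depalma}, but it uses the noise itself to remove any dependence on $n$.

\begin{proof}
Put $u_\sigma(x)=\bra{\phi_x}\sigma\ket{\phi_x}$ and $v_\sigma(y)=\Tr\rho_y\sigma$, with the value $0$ on records of probability zero. Then $v_\sigma(y)$ is the conditional expectation of $\sgn_\sigma(E)u_\sigma(x)$ given $y$. The mean square errors
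\[
e_\sigma=\E\bigl[(u_\sigma(x)-\sgn_\sigma(E)v_\sigma(y))^2\bigr]=\E\,u_\sigma^2-\E\,v_\sigma^2
\]
therefore satisfy
\begin{equation}
\sum_\sigma e_\sigma=d\,\E\bigl[1-\Tr\rho_y^2\bigr].
\label{eq:impurity}
\end{equation}

Define the observables
\[
O_\sigma=\sum_xu_\sigma(x)\ket x\!\bra x\otimes\sigma,\qquad
\tilde O_\sigma=\sum_yv_\sigma(y)\ket y\!\bra y\otimes\sigma .
\]
Conjugating $\tilde O_\sigma$ by $E$ replaces its coefficient at $x$ by $\sgn_\sigma(E)v_\sigma(x+\partial E)$. Hence
\[
e_\sigma=\E_E\bigl\|(O_\sigma-E^\dagger\tilde O_\sigma E)\ket\Phi\bigr\|^2 .
\]
Let $\tilde O_\sigma^G$ be the average of $E^\dagger\tilde O_\sigma E$ over the group $G$ of Lemma~\ref{lem:group}. By convexity,
\begin{equation}
\E_G\bigl\|(O_\sigma-\tilde O^G_\sigma)\ket\Phi\bigr\|^2\le e_\sigma .
\label{eq:close}
\end{equation}

Let $\Theta_G$ be the product of the projectors $1-h_i$ over all $i$ with $h_i\in\spn G$. This projector fixes $\ket\Phi$. It also commutes with $\tilde O_\sigma^G$, because $\tilde O_\sigma^G$ commutes with every element of $G$. It follows that $(1-\Theta_G)\tilde O_\sigma^G\ket\Phi=0$, and \eqref{eq:close} gives
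\begin{equation}
\E_G\bigl\|(1-\Theta_G)O_\sigma\ket\Phi\bigr\|^2\le e_\sigma .
\label{eq:projected}
\end{equation}

All the $\Theta_G$ are diagonal in the basis $U\ket z$. If $z_i=1$, then $\Theta_GU\ket z=0$ whenever $h_i\in\spn G$, which has probability at least $q$. Therefore
\[
\E_G[1-\Theta_G]\ge q\,(1-\ket\Phi\!\bra\Phi).
\]
With $m_\sigma=\E\,u_\sigma^2$ we have both $\|O_\sigma\ket\Phi\|^2=m_\sigma$ and $\bra\Phi O_\sigma\ket\Phi=m_\sigma$. So \eqref{eq:projected} implies
\[
q\,(m_\sigma-m_\sigma^2)\le e_\sigma .
\]
Now sum over $\sigma$, using $\sum_\sigma m_\sigma=d$, the inequality $m_\sigma^2\le\E\,u_\sigma^4$ and \eqref{eq:impurity}. This proves \eqref{eq:main}.

For \eqref{eq:floor}, note that a state with fidelity $1-t$ to a pure state has purity at least $(1-t)^2\ge1-2t$. The left side of \eqref{eq:main} is thus at most $2\epsilon$. The pure states $K_y\bar E\ket{\phi_x}$ have entropy $M(\phi_x)$ and mean infidelity $\epsilon$ with $\psi$. By \eqref{eq:continuity} and Jensen's inequality,
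\[
\E\,M(\phi_x)\ge M(\psi)-4\sqrt{2\epsilon}.
\]
If $\epsilon\le M(\psi)^2/128$, this is at least $M(\psi)/2$, and then $2\epsilon\ge qM(\psi)/2$.
\end{proof}

At a fixed noise rate, error $\epsilon$ for a fixed non-stabiliser target therefore requires light cones of size $\Omega(\log(1/\epsilon))$ and depth $\Omega(\log\log(1/\epsilon))$.

\subsection{Post-Selected Protocols}

Post-selection can lower the error further, for example by keeping only those runs in which no correction happens to be needed. The next result bounds how often it can succeed. Recall that every non-stabiliser state has a Pauli expectation strictly between $0$ and $1$, for a suitable choice of sign.

\begin{theorem}
\label{thm:postselected}
Let $\sigma$ be a Pauli operator with $\xi=\bra\psi\sigma\ket\psi\in(0,1)$. Under depolarising noise, every protocol without feedforward that accepts with probability $\delta>0$ has
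\begin{equation}
\epsilon\ \ge\ \frac{\xi^2}4\Bigl(\frac{(1-\xi)\,\delta}{32}\Bigr)^{\gamma},
\qquad \gamma=192\,\Delta\,(4/p)^{5w}.
\label{eq:tradeoff}
\end{equation}
\end{theorem}

For $CCZ\ket{{+}{+}{+}}$ we can take $\sigma=X_1$ and $\xi=\frac12$.

The previous proof does not extend to this case, because acceptance may be very sensitive to the noise. Instead we use a form of reverse hypercontractivity, whose classical version for independent bits is given in~\cite{mossel}. Let $\Omega$ be the set of joint outcomes of any independent commuting Pauli operators, and let $\mu$ be their distribution in the noiseless state $\Phi$. Write $\omega+E$ for the outcome $\omega$ shifted by the Pauli error $E$.

\begin{lemma}
\label{lem:reverse}
Let $b:\Omega\to[0,1]$ and $A(\omega)=\E_E\,b(\omega+E)$, where $E$ is the depolarising error. If $\E_\mu A\ge\theta>0$, then $A\ge(\theta/8)^{\gamma/2}$ with $\mu$-probability at least $\frac34$.
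\end{lemma}

The lemma is proved in Appendix~\ref{app:reverse}.

\begin{proof}[Proof of Theorem~\ref{thm:postselected}]
We may assume that $\epsilon\le(1-\xi)^2/16$, since otherwise \eqref{eq:tradeoff} is immediate. Let $\omega$ consist of the record together with the eigenvalue of $\sigma$. Let $b_\pm(\omega)$ indicate that the record is accepted and that the eigenvalue after correction is $\pm1$. Define $A_\pm$ from $b_\pm$ as in Lemma~\ref{lem:reverse}.

The expectation of $\sigma$ in the accepted and corrected state is within $2\sqrt\epsilon$ of $\xi$. Thus $\E_\mu A_\pm\ge\theta$, where $\theta=(1-\xi)\delta/4$. The conclusion of the lemma holds for both signs simultaneously with probability at least $\frac12$, so
\begin{equation}
\E_\mu[A_+A_-]\ge\tfrac12(\theta/8)^\gamma .
\label{eq:lower}
\end{equation}

Now consider two runs with the same noiseless record $x$ and independent errors $E$ and $E'$. Let $\mathcal E$ be the event that both are accepted and that exactly one of $K_{x+\partial E}\bar E$ and $K_{x+\partial E'}\bar E'$ anticommutes with $\sigma$. This is the event that the two runs are accepted and would give opposite corrected eigenvalues, so $\Pr[\mathcal E]=2\,\E_\mu[A_+A_-]$.

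On $\mathcal E$ the two corrected states differ by a Pauli $\tau$ that anticommutes with $\sigma$. The sum of their fidelities with $\psi$ is at most the largest eigenvalue of $\ket\psi\!\bra\psi+\tau\ket\psi\!\bra\psi\tau$, which is $1+|\bra\psi\tau\ket\psi|$. The squared expectations of two anticommuting Paulis sum to at most one, so
\[
1+|\bra\psi\tau\ket\psi|\le1+\sqrt{1-\xi^2}\le2-\xi^2/2 .
\]
The two infidelities therefore sum to at least $\xi^2/2$ on $\mathcal E$. For each run, the infidelity multiplied by the indicator of acceptance has mean $\delta\epsilon$. Hence
\[
2\delta\epsilon\ge\xi^2\,\E_\mu[A_+A_-].
\]
Combining this with \eqref{eq:lower} and $\delta\le1$ gives \eqref{eq:tradeoff}.
\end{proof}

Both error bounds survive additional faults. Suppose that faults independent of the final noise replace $U$ by a random unitary satisfying the same assumptions, as Pauli faults inside a bounded-depth circuit do in the depolarising model. Then \eqref{eq:floor} holds for each fault pattern and hence on average. Multiplying \eqref{eq:tradeoff} by $\delta$ bounds $\delta\epsilon$ below by a convex function of $\delta$, so this bound can be averaged too.

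\section{Effects on Code Performance}
\label{sec:effects}

\subsection{The 3D Surface Code}

We now return to the procedure of Section~\ref{sec:procedure}. The trade-off between the speed and the accuracy of its decoder was raised in~\cite{svb}. We say that the correction rule $f$ in the second step has \emph{range} $R$ if each bit of the correction depends only on syndrome bits within distance $R$. Pure frame tracking is the case $f=0$.

\begin{corollary}
\label{cor:surface}
Let $f$ have range $R$, and let each qubit suffer a $Z$ error with probability $0<p_Z\le\frac18$ at the gate. Suppose that all measurements are perfect, and that the gate is followed by a complete syndrome measurement and any Pauli correction computed from all the outcomes. Then for every $L$,
\[
\epsilon\ge\tfrac{21}{128}(2p_Z)^{w},\qquad w=O\bigl((R+1)^3\bigr).
\]
For $f=0$ we have $\epsilon\ge\frac{21}{16}p_Z^3$.
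\end{corollary}

\begin{proof}
Let $s(a)$ be the $Z$ syndrome of the basis state $\ket a$, and let $\Pi_s$ project onto syndrome $s$. Define $D\ket a=(-1)^{F(a+f(s(a)))}\ket a$. Then
\[
\overline{CCZ}\,X_{f(s)}\Pi_s\ket+^{\otimes n}=X_{f(s)}\Pi_sD\ket+^{\otimes n}.
\]
The Pauli $X_{f(s)}$ is determined by the record, and $\Pi_s$ commutes with $Z$ errors. The procedure is therefore equivalent to preparing $D\ket+^{\otimes n}$, dephasing it and measuring all the stabilisers.

The phase of $D$ is a sum of one term per vertex, each depending on qubits within distance $R+O(1)$ of that vertex. Thus $h_i$ is supported within distance $2R+O(1)$ of qubit $i$. If $f=0$, it is supported on the three qubits at one vertex. Apply Theorem~\ref{thm:deterministic} with $M=21/32$. For $p_Z\le\frac18$ and $w\ge3$, the first term in \eqref{eq:floor} is the smaller one.
\end{proof}

If $f$ instead returns an $X$ operator with exactly the measured syndrome, the state before the gate is exactly $\ket{\overline{{+}{+}{+}}}$. Matching then corrects the $Z$ errors with failure probability $e^{-\Omega(L)}$ for small $p_Z$, by the path counting argument of~\cite{dennis}. So the same codes, gate and noise give a positive threshold with global feedforward, and a threshold of zero with any rule of bounded range.

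The corollary also covers the noise model of~\cite{svb}, whether the noise comes before or after the gate. A channel that applies each of $X$, $Y$ and $Z$ with probability $p_Z$ is the composition of our dephasing channel with one that applies them with probabilities $p_Z$, $p_Z$ and $2p_Z^2/(1-2p_Z)$. Reveal the errors of this second channel, and all readout errors, to the final decoder. This can only help it, and for each fixed pattern of these errors the proof is unchanged apart from constant offsets and linear terms in the phase of $D$.

\subsection{Distillation and Parallel Attempts}

Many distillation protocols measure the syndrome of a stabiliser code on noisy input states~\cite{campbell}. Theorem~\ref{thm:postselected} constrains them even if they accept many syndromes and use arbitrarily many inputs.

\begin{corollary}
Fix a full-rank state $\rho$ on $m$ qubits and a non-stabiliser target $\psi$. There are constants $c,C>0$ such that any fixed commuting Pauli measurement on any number of copies of $\rho$, followed by any acceptance rule and Pauli correction, has $\epsilon\ge c\,\delta^{C}$.
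\end{corollary}

\begin{proof}
Since $\rho$ has full rank, applying the inverse of sufficiently weak depolarising noise to each of its qubits gives a density matrix. Decompose this matrix into pure states. The input is then a mixture of depolarised states with $w,\Delta\le m$, and Theorem~\ref{thm:postselected} applies by averaging.
\end{proof}

Another way to postpone feedforward is to make many attempts in parallel and afterwards select one that succeeded. Mezher et al.\ use polynomially many attempts for this purpose~\cite{mezher}. Polynomially many are needed, even if the attempts are entangled with one another.

\begin{corollary}
Fix $p$, $w$, $\Delta$ and a non-stabiliser target $\psi$. Suppose that a protocol without feedforward produces $J$ logical blocks under depolarising noise, and that the decoder always selects and corrects one of them. If the selected block has mean error $\epsilon$, then $J=\Omega(\epsilon^{-1/\gamma})$.
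\end{corollary}

\begin{proof}
Let block $j$ be selected with probability $\delta_j$ and conditional error $\epsilon_j$. Regard its selection as acceptance and discard the other blocks. Theorem~\ref{thm:postselected} gives $\delta_j\epsilon_j\ge c\,\delta_j^{\gamma+1}$ for a constant $c>0$. Since $\sum_j\delta_j=1$, convexity gives $\epsilon=\sum_j\delta_j\epsilon_j\ge cJ^{-\gamma}$.
\end{proof}

\subsection{Sharpness of the Bounds}

Two examples show that both bounds have the right form in the depolarising model.

\begin{itemize}
\item \emph{Dependence on the light cone.} For large $w$ there are stabiliser codes of length $w$ that encode $k$ qubits with distance at least $cw$, where $c>0$ is a constant~\cite{calderbank}. Let $n=w$ and let $U$ prepare $\psi$ in such a code. Decoding fails only if at least $cw/2$ qubits are hit, so $\epsilon\le2^wp^{cw/2}$. For small $p$, the best deterministic error is therefore $p^{\Theta(w)}$.

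\item \emph{Dependence on the acceptance probability.} There are qubit CSS codes of arbitrarily large length $m$ and distance at least $cm$ for which transversal $CCZ$ gates between three blocks implement logical $CCZ$ gates~\cite{golowich,nguyen}. Apply these gates to $\ket+^{\otimes3m}$, so that $w,\Delta\le3$. Accept only the trivial syndrome and keep one logical triple. For $p\le\frac12$ we have $\delta\ge2^{-3m}(1-p)^{3m}\ge2^{-6m}$. The eight $Z$ errors on a physical triple map its state to a basis. Any error on fewer than $cm$ qubits therefore acts as a combination of $Z$ errors on fewer than $cm$ triples, each of which is detected or harmless. Hence $\epsilon\le2^{3m}p^{cm}/\delta$, and for small enough $p$ we obtain $\epsilon\le2^{-6m}\le\delta$. A polynomial trade-off is thus attained.
\end{itemize}

\section{Discussion}
\label{sec:discussion}

The simulations of~\cite{svb} identified errors arising during the wait for the decoder as the main cost of the $CCZ$ gate in one protocol. We have shown that some such wait is part of every deterministic, fault-tolerant, constant-depth preparation of a magic state in a stabiliser code. The operation that waits may be a Pauli correction before the gate, a Clifford correction after it, or a choice of measurement basis. If there is no such operation, the logical error stays above a constant. In the surface code procedure, a correction before the gate must also use information from a region that grows with the required accuracy.

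These results are asymptotic. The exponent $\gamma$ is very large and we have not tried to optimise it, and we do not determine the threshold of the procedure with global feedforward. The bounds also rely on starting from a product state. They do not restrict protocols that are supplied with an already corrected codestate. They weaken with the depth of the circuit, even if most of that depth consists of Clifford gates. It remains open how well a deep noisy Clifford circuit followed by one non-Clifford layer can perform without feedforward, and what the true exponent in Theorem~\ref{thm:postselected} is.

\appendix

\section{Reverse Hypercontractivity for Shallow Circuits}
\label{app:reverse}

In this appendix we prove Lemma~\ref{lem:reverse}. We first show that $-\log A$ varies slowly under local Pauli operators. We then turn this into a concentration bound, using the exponential weight method of Davies~\cite{davies} and the integer spectrum of $N=\sum_ih_i$. The operator $N$ is also the starting point of the concentration bounds in~\cite{anshu}.

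Logarithms are natural, $\pi$ is the product distribution of the depolarising error, and $\Lambda=(4/p)^w$. Pauli operators act transitively on $\Omega$ and $\pi$ has full support, so $0<A\le1$ everywhere. Put $V=-\log A$. For a Pauli $P$, write $\nabla_PV(\omega)=V(\omega+P)-V(\omega)$.

\subsection{Local Variation}

Fix $\omega$ and define the probability distribution
\[
\nu(E)=\pi(E)\,b(\omega+E)/A(\omega).
\]
Since $b\le1$, its relative entropy satisfies $\KL(\nu\|\pi)\le V(\omega)$. For $P$ supported in $\Gamma_i$, a change of variables gives
\[
\frac{A(\omega+P)}{A(\omega)}=\E_\nu\,\frac{\pi(EP)}{\pi(E)} .
\]
The ratio inside the expectation depends only on the restriction of $E$ to $\Gamma_i$. It lies in $[\Lambda^{-1},\Lambda]$ and has mean one under $\pi$. In particular, $|\nabla_PV|\le\log\Lambda$.

Let $\nu_i$ and $\pi_i$ be the marginals on $\Gamma_i$. The displayed quotient differs from one by at most $\Lambda$ times their total variation distance. Using $|\log z|\le\Lambda|z-1|$ for $z\ge\Lambda^{-1}$, followed by Pinsker's inequality, we find
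\[
|\nabla_PV(\omega)|^2\le\tfrac12\Lambda^4\KL(\nu_i\|\pi_i).
\]

Expand each $\KL(\nu_i\|\pi_i)$ by the chain rule, in a fixed order of the qubits. Because $\pi$ is a product distribution, convexity shows that the term for qubit $j$ can only increase when we condition on all earlier qubits, rather than just those in $\Gamma_i$. Each $j$ belongs to at most $\Delta$ of the sets, so $\sum_i\KL(\nu_i\|\pi_i)\le\Delta\KL(\nu\|\pi)$. Therefore
\begin{equation}
\sum_i\max_{P\text{ on }\Gamma_i}|\nabla_PV(\omega)|^2\le\tfrac12\Lambda^4\Delta\,V(\omega).
\label{eq:gradient}
\end{equation}

Now set
\[
\lambda=\frac1{8\Lambda^5\Delta},\qquad
\ell=\frac{12}\lambda\log\frac8\theta=\frac\gamma2\log\frac8\theta,\qquad
W=\min\{V,\ell\}.
\]
We have $|\nabla_PW|\le|\nabla_PV|$ and $\ell\ge\log\Lambda$. If $V(\omega)>2\ell$, then $\nabla_PW(\omega)=0$ for every $P$ supported in one of the $\Gamma_i$. Otherwise we use \eqref{eq:gradient}. In both cases,
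\begin{equation}
\sum_i\max_{P\text{ on }\Gamma_i}|\nabla_PW(\omega)|^2\le\Lambda^4\Delta\,\ell .
\label{eq:truncated}
\end{equation}

\subsection{Exponential Weights}

From now on we regard functions on $\Omega$ as operators that are constant on each joint eigenspace. A Hermitian Pauli $P$ maps the eigenspace $\omega$ to the eigenspace $\omega+P$, and $\nabla_PW(\omega+P)=-\nabla_PW(\omega)$. It follows that
\[
e^{\lambda W}Pe^{-\lambda W}=Pe^{\lambda\nabla_PW},
\]
that the Hermitian part of this operator is $P\cosh(\lambda\nabla_PW)$, and that $P$ commutes with $\cosh(\lambda\nabla_PW)$.

Expand $h_i=\sum_Pa_{iP}P$ in Pauli strings on $\Gamma_i$. The coefficients are real and $\sum_Pa_{iP}^2\le1$, so $\sum_P|a_{iP}|\le2^w\le\Lambda$. The Hermitian part of $N_\lambda=e^{\lambda W}Ne^{-\lambda W}$ satisfies
\[
N+\sum_{i,P}a_{iP}P\bigl(\cosh(\lambda\nabla_PW)-1\bigr)
\ \ge\ -\lambda^2\sum_{i,P}|a_{iP}|\,(\nabla_PW)^2
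\ \ge\ -\lambda^2\Lambda^5\Delta\,\ell=-\frac{\lambda\ell}8 .
\]
The first inequality uses $N\ge0$ and $0\le\cosh z-1\le z^2$ for $|z|\le1$, which applies because $\lambda\log\Lambda\le1$. The second uses \eqref{eq:truncated}. Differentiating $\|e^{-\beta N_\lambda}\ket v\|^2$ with respect to $\beta$ now shows that $\|e^{-\beta N_\lambda}\|\le e^{\beta\lambda\ell/8}$ for $\beta\ge0$.

Let $\Pi_{\rm hi}$ and $\Pi_{\rm lo}$ project onto $\{V\ge\ell\}$ and $\{V\le\ell/2\}$. Since $e^{-\beta N}=e^{-\lambda W}e^{-\beta N_\lambda}e^{\lambda W}$, for $0\le\beta\le2$ we obtain
\begin{equation}
\bigl\|\Pi_{\rm hi}\,e^{-\beta N}\,\Pi_{\rm lo}\bigr\|
\le e^{-\lambda\ell}\,e^{\lambda\ell/4}\,e^{\lambda\ell/2}=e^{-\lambda\ell/4}.
\label{eq:davies}
\end{equation}

\subsection{Analytic Continuation}

The eigenvalues of $N$ are nonnegative integers, and its kernel is spanned by $\ket\Phi$. Thus
\[
g(z)=\bra\Phi\Pi_{\rm hi}\,z^N\,\Pi_{\rm lo}\ket\Phi
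\]
is a polynomial with $|g|\le1$ on the closed unit disc and
\[
g(0)=\mu(V\ge\ell)\,\mu(V\le\ell/2).
\]
As $\log3<2$, equation \eqref{eq:davies} gives $|g|\le e^{-\lambda\ell/4}$ on the interval $[\frac13,1]$.

We apply the two-constants theorem~\cite{ransford} to the unit disc slit along this interval. It states that a bounded analytic function with boundary modulus at most $\eta\le1$ on the slit and at most $1$ on the circle has modulus at most $\eta^\kappa$ at the origin. Here $\kappa$ is the harmonic measure of the slit seen from the origin.

To find $\kappa$, use the conformal map
\[
z\mapsto\sqrt{\frac{4z}{(1+z)^2}-\frac34}
\]
from the slit disc to the upper half plane. It sends the origin to $i\sqrt3/2$ and the two sides of the slit to $[-\frac12,\frac12]$. This interval subtends an angle $\pi/3$ at $i\sqrt3/2$, so $\kappa=\frac13$. Consequently
\begin{equation}
\mu(V\ge\ell)\,\mu(V\le\ell/2)\le e^{-\lambda\ell/12}=\theta/8 .
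\label{eq:product}
\end{equation}

Finally, $A\le1$ and $\E_\mu A\ge\theta$ imply that $\mu(A\ge\theta/2)\ge\theta/2$. Because $\ell/2\ge\log(2/\theta)$, we have $\mu(V\le\ell/2)\ge\theta/2$. Equation \eqref{eq:product} then gives $\mu(V\ge\ell)\le\frac14$. Since $e^{-\ell}=(\theta/8)^{\gamma/2}$, this proves Lemma~\ref{lem:reverse}. \hfill$\square$

\begin{thebibliography}{99}

\bibitem{knill} E. Knill. Quantum computing with realistically noisy devices. \emph{Nature} 434, 39 (2005).

\bibitem{bgkt} S. Bravyi, D. Gosset, R. K\"onig and M. Tomamichel. Quantum advantage with noisy shallow circuits. \emph{Nature Physics} 16, 1040 (2020).

\bibitem{yoshida} B. Yoshida. Topological color code and symmetry-protected topological phases. \emph{Phys. Rev. B} 91, 245131 (2015).

\bibitem{bombin} H. Bomb\'in. Transversal gates and error propagation in 3D topological codes. arXiv:1810.09575.

\bibitem{svb} T. R. Scruby, M. Vasmer and D. E. Browne. Non-Pauli errors in the three-dimensional surface code. arXiv:2202.05746.

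\bibitem{surti} S. Surti, L. Daguerre and I. H. Kim. Efficient simulation of logical magic state preparation protocols. arXiv:2512.23799.

\bibitem{takada} Y. Takada, S. D. Bartlett and D. J. Williamson. Exact efficient simulation of noisy logical magic states using Clifford stabilizers. arXiv:2609.16929.

\bibitem{xiao} X. Xiao, D. Hangleiter, J. P. Bonilla Ataides, R. Mehta, V. Menon, M. D. Lukin and M. J. Gullans. Efficient fidelity simulation of high-rate magic distillation circuits. arXiv:2610.03605.

\bibitem{cercelescu} S. Cercelescu, M. Koch and A. Pesah. Polynomial-time simulation of non-Clifford quantum error correction. arXiv:2610.06811.

\bibitem{paletta} L. Paletta, A. Leverrier, A. Sarlette, M. Mirrahimi and C. Vuillot. Robust sparse IQP sampling in constant depth. \emph{Quantum} 8, 1337 (2024).

\bibitem{menon} V. Menon et al. Single-shot magic state factories for quantum LDPC codes. arXiv:2610.10731.

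\bibitem{fangliu} K. Fang and Z.-W. Liu. No-go theorems for quantum resource purification. arXiv:1909.02540.

\bibitem{alexander} R. Alexander, S. Gvirtz-Chen, N. Koukoulekidis and D. Jennings. General entropic constraints on CSS codes within magic distillation protocols. arXiv:2211.07535.

\bibitem{balada} L. Balada Gaggioli and J. Mare\v{c}ek. The limits of magic-state cultivation. arXiv:2611.24852.

\bibitem{shen} J. Shen and H. Zhong. The resource cost of magic in a code block. arXiv:2608.29438.

\bibitem{vasmer} M. Vasmer and D. E. Browne. Three-dimensional surface codes: Transversal gates and fault-tolerant architectures. \emph{Phys. Rev. A} 100, 012312 (2019).

\bibitem{leone} L. Leone, S. F. E. Oliviero and A. Hamma. Stabilizer R\'enyi entropy. \emph{Phys. Rev. Lett.} 128, 050402 (2022).

\bibitem{bozzetto} E. Bozzetto and J. R. Hance. Coherent errors, syndrome extraction and the robustness of magic in stabiliser codes. arXiv:2610.38554.

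\bibitem{eldar} L. Eldar and A. W. Harrow. Local Hamiltonians whose ground states are hard to approximate. \emph{Proceedings of FOCS} (2017).

\bibitem{depalma} G. De Palma, M. Marvian, C. Rouz\'e and D. Stilck Fran\c{c}a. Limitations of variational quantum algorithms: a quantum optimal transport approach. arXiv:2204.03455.

\bibitem{mossel} E. Mossel, R. O'Donnell, O. Regev, J. E. Steif and B. Sudakov. Non-interactive correlation distillation, inhomogeneous Markov chains, and the reverse Bonami--Beckner inequality. \emph{Israel J. Math.} 154, 299 (2006).

\bibitem{dennis} E. Dennis, A. Kitaev, A. Landahl and J. Preskill. Topological quantum memory. \emph{J. Math. Phys.} 43, 4452 (2002).

\bibitem{campbell} E. T. Campbell and D. E. Browne. On the structure of protocols for magic state distillation. arXiv:0908.0838.

\bibitem{mezher} R. Mezher, J. Ghalbouni, J. Dgheim and D. Markham. Fault-tolerant quantum speedup from constant depth quantum circuits. \emph{Phys. Rev. Research} 2, 033444 (2020).

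\bibitem{calderbank} A. R. Calderbank and P. W. Shor. Good quantum error-correcting codes exist. \emph{Phys. Rev. A} 54, 1098 (1996).

\bibitem{golowich} L. Golowich and V. Guruswami. Asymptotically good quantum codes with transversal CCZ gates. arXiv:2408.09254.

\bibitem{nguyen} Q. T. Nguyen. Good binary quantum codes with transversal CCZ gate. arXiv:2408.10140.

\bibitem{davies} E. B. Davies. Heat kernel bounds, conservation of probability and the Feller property. \emph{J. Anal. Math.} 58, 99 (1992).

\bibitem{anshu} A. Anshu and T. Metger. Concentration bounds for quantum states and limitations on the QAOA from polynomial approximations. \emph{Quantum} 7, 999 (2023).

\bibitem{ransford} T. Ransford. \emph{Potential Theory in the Complex Plane}, Section 4.3. Cambridge University Press (1995).

\end{thebibliography}

\end{document}
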